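\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[An elementary proof of front acceleration]{An elementary proof of front acceleration for a non-local reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestycki, Mouhot and Raoul proved that a population with evolving mobility, in which individuals of similar mobility compete, invades space like $\frac23 2^{1/4}t^{3/2}$. We give a short proof of their theorem that uses only the maximum principle. The front is located by two explicit barriers, and the non-local term is controlled by one inequality, obtained by doubling the space variable.
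\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The front of a biological invasion does not always advance at a constant speed. In the invasion of Australia by cane toads, the best dispersers are the first to reach new ground and reproduce there, and the front has kept gaining speed for decades \cite{Phillips}. To describe this, B\'enichou, Calvez, Meunier and Voituriez \cite{BCMV} proposed a Fisher--KPP equation in which the diffusion rate is a heritable trait. When this trait is unbounded, formal arguments place the front at a distance of order $t^{3/2}$ \cite{BCM}.

Berestycki, Mouhot and Raoul \cite{BMR} proved this prediction, with the exact constant, for a model in which competition has a finite range in the trait. Their proof combines branching Brownian motion with parabolic regularity theory, and they asked for a simpler argument by analytic means alone \cite[Section~4]{BMR}. Such arguments have since been given for the model with local competition. Here we treat the non-local theorem in full, using nothing beyond the signs of derivatives at a maximum point.

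\subsection{The model}

Fix $A\in(0,\infty)$. The density $v(t,x,\theta)$ of individuals at position $x\in\R$ with trait $\theta\ge1$ solves
\begin{equation}\tag{NLoc}
\left\{
\begin{aligned}
&\partial_t v=\frac\theta2\,\partial_x^2v+\frac12\,\partial_\theta^2v+v\,(1-\langle v\rangle),\\
&\langle v\rangle(t,x,\theta)=\int_{\max(\theta-A,1)}^{\theta+A}v(t,x,\omega)\dd\omega,\\
&\partial_\theta v(t,x,1)=0,\qquad v(0,\cdot)=v_0 .
\end{aligned}
\right.
\end{equation}
We call a function \emph{classical} if it is continuous, bounded on bounded time intervals, and of class $C^{1,2}$ ($C^1$ in time, $C^2$ in the other variables) for $t>0$, up to the boundary if there is one. A \emph{solution} is a non-negative classical solution. The solutions considered in \cite{BMR} are of this kind.

\subsection{The main result}

The initial datum is subject to the following conditions.
\begin{enumerate}
\item (Bounded traits.) There is $\theta_{\max}$ such that $v_0(x,\theta)=0$ for $\theta>\theta_{\max}$.
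\item (Front-like profile.) There are $C,c>0$ with $v_0(x,\theta)\le Ce^{-cx}$, and there are $\theta_2>\theta_1\ge1$ with $\inf_{(-\infty,0]\times[\theta_1,\theta_2]}v_0>0$.
\item (Regularity.) The function $v_0$ is non-negative, bounded and continuous.
\end{enumerate}

\begin{theorem}\label{T:nonlocal}
Let $v$ be a solution of \textup{(NLoc)} whose initial datum satisfies \textup{(1)--(3)}. Set
\[
S(t,x)=\sup_{\theta\ge1}v(t,x,\theta),\qquad \gamma_0=\frac23\,2^{1/4}.
\]
For every $\gamma>\gamma_0$,
\begin{equation}\label{UB}
\lim_{t\to\infty}\ \sup_{x>\gamma t^{3/2}}S(t,x)=0 .
\end{equation}
There is $\alpha>0$, depending only on $A$ and $\|v_0\|_\infty$, such that for every $\gamma<\gamma_0$,
\begin{equation}\label{LB}
\liminf_{t\to\infty}\ \inf_{x<\gamma t^{3/2}}S(t,x)\ge\alpha .
\end{equation}
\end{theorem}

This is Theorem~1 of \cite{BMR}, with two small improvements: we do not need $v_0$ to have three bounded derivatives, and the level $\alpha$ does not depend on $\gamma$.

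\subsection{Discussion of the existing proofs}

The argument of \cite{BMR} has three parts. First, the front is located for a model with local competition, through first and second moments of a branching Brownian motion. Second, $v$ is bounded uniformly in time by Schauder estimates and interpolation, following Turanova \cite{Turanova}. Third, this bound and a Harnack-type inequality from \cite{ABR} allow the two models to be compared.

The first part has two analytic proofs. That of Bouin, Henderson and Ryzhik \cite{BHR1}, obtained at the same time as \cite{BMR}, is the closest to ours. Their supersolution is glued from three pieces, and their subsolution comes from a time-dependent eigenvalue problem on an ellipse that moves along an optimal trajectory. Henderson, Perthame and Souganidis \cite{HPS} pass instead to a Hamilton--Jacobi limit in the viscosity sense. Neither paper treats (NLoc) with finite $A$, and as far as we know every route to Theorem~\ref{T:nonlocal} still goes through the second and third parts of \cite{BMR}.

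For bounded traits, Bouin, Henderson and Ryzhik \cite{BHR2} localise the competition term with a Harnack inequality that compares two points at the same time, at the price of a power. They derive it from Varadhan's heat kernel asymptotics and apply it with Turanova's bound. A version for the heat operator with a bounded potential is in \cite{BHR3}. Finally, the finiteness of $A$ matters: for $A=\infty$ the front is slower, in a sense made precise in \cite{CHMT}.

\subsection{Key ideas of the proof}

We keep the three-part plan of \cite{BMR} and replace each part by a direct computation.

The front is located by two explicit functions. The supersolution is one exponential, tuned to the time $T$ at which it is used (Section~\ref{S:upper}). The subsolution is a product of two powers of cosines, carried along the optimal trajectory of \cite{BCM,BMR,BHR1} (Sections~\ref{S:bump} and~\ref{S:lower}). Transporting a compactly supported subsolution is a classical method \cite{AW}, used for this equation in \cite{BHR1}, and high powers of a cut-off are a familiar kind of barrier. What makes the computation short is that our bump has a fixed shape, of width $\sqrt T$ in $x$. No change of variables and no eigenvalue problem are needed.

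These barriers also give the result of \cite[Theorem~2]{BMR} and \cite{BHR1} on the local model
\begin{equation}\tag{Loc}
\partial_t u=\frac\theta2\,\partial_x^2u+\frac12\,\partial_\theta^2u+u(1-u),\qquad \partial_\theta u(t,x,1)=0 .
\end{equation}

\begin{theorem}\label{T:local}
Let $u$ be a solution of \textup{(Loc)} whose initial datum $u_0$ satisfies \textup{(1)--(3)}, and set $S(t,x)=\sup_\theta u(t,x,\theta)$. Then \eqref{UB} holds for $\gamma>\gamma_0$, and $\inf_{x<\gamma t^{3/2}}S(t,x)\to1$ as $t\to\infty$ for $\gamma<\gamma_0$.
\end{theorem}

The second and third parts both follow from one inequality. If $v\le M$ up to time $t\ge1$, then
\begin{equation}\label{intro-harnack}
v(t,x,\theta')^2\le M\,e^{4+2(1+2AM)(\theta-\theta')^2}\,v(t,x,\theta)\qquad\text{for }|\theta-\theta'|\le\tfrac12 .
\end{equation}
The dependence on $M$ is explicit, so \eqref{intro-harnack} can be used before a uniform bound is known. It shows that a peak of height $M$ has width at least of order $M^{-1/2}$ in $\theta$. The competition there is at least of order $M^{1/2}$, which prevents $M$ from being large (Section~\ref{S:bound}); the idea that a high peak must be wide is that of \cite{Turanova,BMR}. Once $M$ is fixed, the same inequality shows that $\langle v\rangle$ is small wherever $v$ is small (Section~\ref{S:comparison}), as in \cite{BHR2}.

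Harnack inequalities with a power go back to Wang \cite{Wang97}. Our proof of \eqref{intro-harnack} is an analytic counterpart of the coupling by change of measure of \cite{ATW,Wang11}, written with the doubling of variables of \cite{IL}. The link between these two methods is explained in \cite{PP}, and Harnack inequalities between different times are derived from a multi-point maximum principle in \cite{AHS}. We do not use any result from the papers cited above.

\section{Analytic preliminaries}\label{S:prelim}

\subsection{Reflection}

As in \cite{Turanova,BMR}, we remove the boundary by setting $\bar v(t,x,y)=v(t,x,1+|y|)$ for $y\in\R$. By the Neumann condition, $\bar v$ is classical on $[0,\infty)\times\R^2$. With
\[
L=\frac{a(y)}2\,\partial_x^2+\frac12\,\partial_y^2,\qquad a(y)=1+|y|,
\]
it satisfies
\begin{equation}\label{reflected}
\partial_t\bar v=L\bar v+(1-\rho)\bar v,\qquad
\rho(t,x,y)=\int_{\max(|y|-A,0)}^{|y|+A}\bar v(t,x,y')\dd y'\ge0 .
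\end{equation}
We define $\bar u$ in the same way. By (1)--(3), both $V=\bar v$ and $V=\bar u$ satisfy
\begin{align}
V(0,x,y)&\le C_0\min(1,e^{-cx})\,\mathbf 1_{\{|y|\le R_0\}},\label{init-up}\\
V(0,x,y)&\ge c_0\qquad\text{for }x\le0,\ |y-y_*|\le2r_*,\label{init-low}
\end{align}
for some positive constants $C_0,c,R_0,c_0,r_*$ and some $y_*>2r_*$.

\subsection{Maximum principle}

The function $\Lambda(t,x,y)=e^t(3+x^2+y^2)$ satisfies
\begin{equation}\label{Lambda}
(\partial_t-L)\Lambda=e^t\big(2+x^2+y^2-a(y)\big)>0 .
\end{equation}

\begin{lemma}\label{L:MP}
Let $w$ be continuous and bounded above on $[0,T]\times\R^2$, with $w(0,\cdot)\le0$. Suppose that on the set $\{w>0\}$ the function $w$ is $C^{1,2}$ and satisfies $\partial_tw\le Lw+Cw$, for some constant $C\ge0$. Then $w\le0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\delta>0$, the function $W=e^{-Ct}w-\delta\Lambda$ attains a positive maximum. At that point $t>0$, $w>0$, and $\partial_tW\ge0\ge LW$. But $(\partial_t-L)W\le-\delta(\partial_t-L)\Lambda<0$ there, by \eqref{Lambda}.
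\end{proof}

\section{Proof of the upper bound}\label{S:upper}

\begin{proposition}\label{P:upper}
Let $V$ be classical and satisfy \eqref{init-up} and $\partial_tV\le LV+V$. There is a constant $C$ such that, for all large $T$ and all $(x,y)\in\R^2$,
\[
V(T,x,y)\le C\exp\Big(-2^{3/4}\,\frac{x-\gamma_0T^{3/2}}{\sqrt T}\Big).
\]
In particular, $\sup\{V(T,x,y):x>\gamma T^{3/2},\ y\in\R\}\to0$ as $T\to\infty$, for every $\gamma>\gamma_0$.
\end{proposition}

\begin{proof}
Take $T$ so large that $\lambda:=2^{3/4}/\sqrt T\le c$. Let $k(t)=\sqrt2\,(1-t/T)$, so that $k\ge0$ on $[0,T]$ and $k'=-\lambda^2/2$. Let $\sigma(y)=\sqrt{1+y^2}$, so that $a\le1+\sigma$, $|\sigma'|\le1$ and $\sigma''\ge0$. For $0\le t\le T$, define
\[
E(t,x,y)=\exp\Big(-\lambda x-k(t)\sigma(y)+\int_0^t\Big(1+\frac{\lambda^2+k(s)^2}2\Big)\dd s\Big).
\]
Then
\[
\frac{LE}E=\frac{\lambda^2a+k^2(\sigma')^2-k\sigma''}2\le\frac{\lambda^2(1+\sigma)+k^2}2=\frac{\partial_tE}E-1 .
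\]
Since $\min(1,e^{-cx})\le e^{-\lambda x}$, we have $V(0,\cdot)\le C_1E(0,\cdot)$ with $C_1=C_0e^{\sqrt2\sigma(R_0)}$. Lemma~\ref{L:MP}, applied to $w=V-C_1E$, gives
\[
V(T,x,y)\le C_1E(T,x,y)=C_1\exp\Big(-\lambda x+\frac43T+\sqrt2\Big).
\]
This is the claim, because $\lambda\gamma_0T^{3/2}=\frac43T$.
\end{proof}

\section{A bump function and its trajectory}\label{S:bump}

Let $m\ge2$ be an integer. Set $\chi(\xi)=\cos^m\xi$ for $|\xi|<\pi/2$, and $\chi(\xi)=0$ otherwise. Given widths $\ell,r>0$ and a smooth path $(X(s),Y(s))$, define
\begin{equation}\label{bump}
\phi(s,x,y)=\chi\Big(\frac{x-X(s)}\ell\Big)\,\chi\Big(\frac{y-Y(s)}r\Big).
\end{equation}
This function is continuous, takes values in $[0,1]$, and equals $1$ on the path. On the set $\{\phi>0\}$ it is smooth, and there $|x-X|<2\ell$ and $|y-Y|<2r$.

\begin{lemma}\label{L:bump}
On the set $\{\phi>0\}$,
\[
\frac{\partial_s\phi-L\phi}\phi\le\frac m{2(m-1)}\Big(\frac{\dot X^2}{a(y)}+\dot Y^2\Big)+\frac m2\Big(\frac{a(y)}{\ell^2}+\frac1{r^2}\Big).
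\]
\end{lemma}

\begin{proof}
Where $\chi>0$ we have $\chi''/\chi=\frac{m-1}m(\chi'/\chi)^2-m$. With $p=\partial_x\phi/\phi$ and $q=\partial_y\phi/\phi$, the left-hand side therefore equals
\[
\Big(-\dot Xp-\frac{m-1}{2m}\,a\,p^2\Big)+\Big(-\dot Yq-\frac{m-1}{2m}\,q^2\Big)+\frac m2\Big(\frac a{\ell^2}+\frac1{r^2}\Big).
\]
It remains to maximise over $p$ and $q$.
\end{proof}

For large $m$, the first term in Lemma~\ref{L:bump} is close to the kinetic energy $\frac12(\dot X^2/a+\dot Y^2)$, which has to be paid for by the growth rate $1$. We use the optimal path of \cite{BCM,BMR,BHR1}, adjusted so that its energy is $\kappa^2<1$. For $\kappa\in(0,1)$ and $T>0$, set
\begin{equation}\label{path}
H(s)=\sqrt2\,\kappa\Big(s-\frac{s^2}{2T}\Big)\quad(0\le s\le T),\qquad \mu=\Big(\frac{2\sqrt2\,\kappa}T\Big)^{1/2}.
\end{equation}
The trait will follow $H$ and the position will move at speed $\mu H$. All we need about this path is the following, which is checked by substitution:
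\begin{equation}\label{path-id}
0\le H\le\frac T{\sqrt2},\qquad \mu^2H+\dot H^2=2\kappa^2,\qquad \mu\int_0^TH(s)\dd s=\kappa^{3/2}\gamma_0T^{3/2}.
\end{equation}

\section{Proof of the lower bound for a local inequality}\label{S:lower}

\begin{proposition}\label{P:lower}
Let $F:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $F(0)=0$, and let $K\ge0$. Let $V\ge0$ be classical and satisfy \eqref{init-low} together with
\[
\partial_tV\ge LV-KV\quad\text{for }0<t\le1,\qquad\quad \partial_tV\ge LV+(1-F(V))V\quad\text{for }t>1 .
\]
If $\gamma<\gamma_0$, and $\alpha>0$ is such that $F(\alpha)<1$, then for all large $t$,
\[
\inf_{x\le\gamma t^{3/2}}\ \sup_{y}V(t,x,y)\ge\alpha .
\]
\end{proposition}

\begin{proof}
We place a bump under $V$ three times. Each time, Lemma~\ref{L:MP} is applied to the difference $w$ between a multiple of the bump and $V$. As $V\ge0$, the bump is positive, and hence smooth, on $\{w>0\}$.

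\medskip\noindent\emph{Step 1. Positivity at time $1$.}
We claim that for every $R>y_*$,
\begin{equation}\label{seed}
\inf\{V(1,x,y):x\le-2,\ y_*\le y\le R\}>0 .
\end{equation}
Fix $x_1\le-2$ and $y_1\in[y_*,R]$. In \eqref{bump} take $m=2$, $\ell=1$, $r=r_*$, $X(s)=x_1$ and $Y(s)=y_*+s(y_1-y_*)$, for $0\le s\le1$. On $\{\phi>0\}$ we have $0<y<R+2r_*$, so Lemma~\ref{L:bump} gives $\partial_s\phi-L\phi\le C_R\phi$ there, with $C_R$ independent of $x_1$ and $y_1$. The function
\[
w=c_0e^{-(C_R+K)s}\phi-V
\]
is non-positive at $s=0$ by \eqref{init-low}, and satisfies $\partial_sw-Lw\le-Kw\le0$ on $\{w>0\}$. Hence $w\le0$, and $V(1,x_1,y_1)\ge c_0e^{-C_R-K}$. This proves \eqref{seed}.

\medskip\noindent\emph{Step 2. Transport.}
Fix an integer $m\ge3$ so large that $\kappa:=1-2/m$ satisfies
\[
\kappa^{3/2}\gamma_0>\gamma\qquad\text{and}\qquad F(\alpha)\le1-\frac2m .
\]
By \eqref{seed} and the continuity of $F$, there is $\eps\in(0,\alpha)$ such that
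\begin{equation}\label{eps}
F(\eps)\le\frac1m,\qquad V(1,x,y)\ge\eps\quad\text{for }x\le-2,\ y_*\le y\le y_*+4m .
\end{equation}
Let $T$ be large enough that $1+y_*+4m+T/\sqrt2\le T$, and let
\begin{equation}\label{start}
x_1\le-2-2m\sqrt T .
\end{equation}
With $H$ and $\mu$ as in \eqref{path}, take in \eqref{bump}, for $0\le s\le T$,
\[
\ell=m\sqrt T,\qquad r=m,\qquad X(s)=x_1+\mu\int_0^sH,\qquad Y(s)=y_*+2m+H(s).
\]
On $\{\phi>0\}$ we have $y_*+H<y<y_*+4m+H$, and therefore $H\le a(y)\le T$. By \eqref{path-id}, $\dot X^2/a+\dot Y^2\le\mu^2H+\dot H^2=2\kappa^2$ there. Lemma~\ref{L:bump} yields
\[
\frac{\partial_s\phi-L\phi}\phi\le\frac m{m-1}\,\kappa^2+\frac1m\le\kappa+\frac1m=1-\frac1m .
\]
Let $w(s,\cdot)=\eps\phi(s,\cdot)-V(1+s,\cdot)$. By \eqref{eps} and \eqref{start}, $w(0,\cdot)\le0$. On $\{w>0\}$ we have $V<\eps$, so $F(V)\le1/m$ and $\partial_sw\le Lw+(1-\frac1m)w$. Hence $w\le0$, and in particular
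\begin{equation}\label{arrival}
V(1+T,\cdot)\ge\eps\,\Phi,\qquad\text{where }\Phi=\phi(T,\cdot).
\end{equation}

\medskip\noindent\emph{Step 3. Growth.}
We now leave the bump at rest. Lemma~\ref{L:bump}, with a constant path, gives $-L\Phi\le\Phi/m$ on $\{\Phi>0\}$. Let $T_0=m\log(\alpha/\eps)$, which depends neither on $T$ nor on $x_1$, and let
\[
w(s,\cdot)=\eps e^{s/m}\Phi-V(1+T+s,\cdot),\qquad 0\le s\le T_0 .
\]
By \eqref{arrival}, $w(0,\cdot)\le0$. On $\{w>0\}$ we have $V<\alpha$, so $1-F(V)\ge2/m$ and $\partial_sw\le Lw+\frac2mw$. Hence $w\le0$, which gives
\[
V\big(1+T+T_0,\ X(T),\ Y(T)\big)\ge\alpha .
\]
Given a large $t$, choose $T=t-1-T_0$. By \eqref{path-id} and \eqref{start}, $X(T)$ can be any number at most $\kappa^{3/2}\gamma_0T^{3/2}-2m\sqrt T-2$. This exceeds $\gamma t^{3/2}$ for large $t$, since $\kappa^{3/2}\gamma_0>\gamma$.
\end{proof}

\section{End of the proof for the local model}\label{S:local}

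This section is not needed for Theorem~\ref{T:nonlocal}.

\begin{proof}[Proof of Theorem~\ref{T:local}]
We have $\partial_t\bar u=L\bar u+\bar u(1-\bar u)$, so Proposition~\ref{P:upper} gives \eqref{UB}. Proposition~\ref{P:lower} applies with $F(\xi)=\xi$, $K=\sup_{[0,1]\times\R^2}\bar u$ and any $\alpha\in(0,1)$. Thus $\liminf_{t\to\infty}\inf_{x<\gamma t^{3/2}}S(t,x)\ge1$ for $\gamma<\gamma_0$. Finally, let $w=\bar u-1-\|u_0\|_\infty e^{-t}$. On $\{w>0\}$ we have $\bar u(1-\bar u)\le1-\bar u$, so $\partial_tw-Lw\le-w\le0$. By Lemma~\ref{L:MP}, $S(t,x)\le1+\|u_0\|_\infty e^{-t}$.
\end{proof}

\begin{rmk}
In \cite{BMR}, the local result is also stated for measurable data and for traits in $(0,\infty)$, with a Neumann or Dirichlet condition at $\theta=0$. The same proof covers these variants. Since (Loc) preserves order, a measurable datum can be enclosed between two smooth ones, which satisfy our assumptions after a translation in $x$. Reflection about $\theta=0$ gives $a(y)=|y|$, and so far we have only used $|y|\le a(y)\le1+|y|$. In the Dirichlet case, the upper bounds follow from the Neumann case by comparison, and the lower bound is unchanged because all our bumps are supported in $\{y>0\}$.
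\end{rmk}

\section{A bound uniform in time}\label{S:bound}

We begin with the linear estimate behind \eqref{intro-harnack}. It is uniform in $y$, although $a$ is unbounded. The reason is that the proof only needs $a$ to be Lipschitz and bounded below.

\begin{lemma}\label{L:harnack}
Let $K\ge1$ and $\tau=1/K$. Let $V$ be classical on $[0,\tau]\times\R^2$, with $0\le V\le1$ and $|\partial_tV-LV|\le KV$. Then, for all $(x,y)\in\R^2$ and $|h|\le\frac12$,
\[
V(\tau,x,y+h)^2\le e^{4+2Kh^2}\,V(\tau,x,y).
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $U=V+\delta\Lambda$. Then $U>0$, and $\partial_tU-LU\ge-KU$ by \eqref{Lambda}. Set $\beta=Kh$ and $N=4K+2\beta^2$. For $0<s\le\tau$ and $x,z,y\in\R$, define
\[
Q(s,x,z,y)=\frac{V(s,z,y+\beta s)^2}{U(s,x,y)}\,\exp\Big(-\frac{2(z-x)^2}s-Ns\Big).
\]
It suffices to prove that $Q\le1$: the lemma follows on taking $s=\tau$ and $z=x$, and letting $\delta\to0$. Suppose that $\sup Q>1$.

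\medskip\noindent\emph{Step 1. The supremum is attained.}
We have $Q\le\delta^{-1}(3+x^2+y^2)^{-1}e^{-2(z-x)^2/s}$. So $Q$ is bounded, and $x$, $y$ and $(z-x)^2/s$ remain bounded along a maximising sequence. Pass to a convergent subsequence. If $s\to0$, then $z-x\to0$, and continuity gives $\sup Q\le V^2/U\le1$ at the limit point $(0,x,y)$, which is excluded. Hence $Q$ attains its maximum at some point $(s,x,z,y)$ with $s>0$, and $V(s,z,y+\beta s)>0$.

\medskip\noindent\emph{Step 2. Derivatives at the maximum.}
Let $f=\log V$ and $g=\log U$. We denote their derivatives by subscripts, and evaluate those of $f$ at $(s,z,y+\beta s)$ and those of $g$ at $(s,x,y)$. Write $a=a(y)$ and $b=a(y+\beta s)$. Then $a,b\ge1$ and $|b-a|\le|\beta|s\le\frac12$. The function
\[
\log Q=2f-g-\frac{2(z-x)^2}s-Ns
\]
has vanishing derivatives in $x$, $z$ and $y$, so that
\[
2f_x=g_x=\frac{4(z-x)}s=:p,\qquad 2f_y=g_y=:q .
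\]
Its derivative in $s$ is non-negative, that is,
\begin{equation}\label{time}
N\le2f_t-g_t+\beta q+\frac{p^2}8 .
\end{equation}
Its second derivative in $y$ is non-positive, and so is its second derivative in the direction $(\sqrt a,\sqrt b)$ of the $(x,z)$-plane. Therefore
\begin{equation}\label{second}
2f_{yy}-g_{yy}\le0,\qquad
2bf_{xx}-ag_{xx}\le\frac4s\big(\sqrt b-\sqrt a\big)^2\le\frac{(b-a)^2}s\le\beta^2 ,
\end{equation}
where we used $\sqrt a+\sqrt b\ge2$ and $s\le1$.

\medskip\noindent\emph{Step 3. Contradiction.}
The differential inequalities for $V$ and $U$ read
\[
f_t\le\frac b2\big(f_{xx}+f_x^2\big)+\frac12\big(f_{yy}+f_y^2\big)+K,\qquad
g_t\ge\frac a2\big(g_{xx}+g_x^2\big)+\frac12\big(g_{yy}+g_y^2\big)-K .
\]
Combining them with \eqref{second}, we get
\[
2f_t-g_t\le3K+\frac{\beta^2}2-\frac{2a-b}4\,p^2-\frac{q^2}4 .
\]
Now $2a-b\ge a-\frac12\ge\frac12$, so the term in $p^2$ absorbs the one in \eqref{time}. Thus
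\[
N\le3K+\frac{\beta^2}2+\beta q-\frac{q^2}4\le3K+\frac32\beta^2,
\]
contrary to the choice of $N$.
\end{proof}

We return to the solution of \eqref{reflected}. Suppose that $\bar v\le M$ on $[0,T]\times\R^2$. Then $0\le\rho\le2AM$, so $|\partial_t\bar v-L\bar v|\le K\bar v$ with $K=1+2AM$. For $1\le t\le T$, Lemma~\ref{L:harnack} applies to $\bar v/M$ on the time interval $[t-1/K,t]$, and gives
\begin{equation}\label{harnack}
\bar v(t,x,y')^2\le M\,e^{4+2K(y-y')^2}\,\bar v(t,x,y)\qquad\text{for }|y-y'|\le\tfrac12 .
\end{equation}

\begin{proposition}\label{P:bound}
There is a constant $M_A$, depending only on $A$, such that
\[
\bar v\le\max\big(M_A,\,2e\|v_0\|_\infty\big)\qquad\text{on }[0,\infty)\times\R^2 .
\]
\end{proposition}

\begin{proof}
Let $d(M)=\min\{A,\frac12,(1+2AM)^{-1/2}\}$. Since $Md(M)\to\infty$ as $M\to\infty$, we can choose $M_A$ such that $Md(M)\ge4e^6$ for all $M\ge M_A$. Fix $T>1$, let $M=\sup_{[0,T]\times\R^2}\bar v$, and suppose that $M>\max(M_A,2e\|v_0\|_\infty)$.

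Lemma~\ref{L:MP}, applied to $\bar v-e^t\|v_0\|_\infty$, shows that $\bar v\le e\|v_0\|_\infty\le M/2$ for $t\le1$. Consider a point with $t\le T$ at which $\bar v(t,x,y)>M/2$; necessarily $t>1$. Since $\bar v$ is even in $y$, inequality \eqref{harnack} with the two points exchanged gives
\[
\bar v(t,x,y')\ge\frac{\bar v(t,x,|y|)^2}{Me^6}\ge\frac M{4e^6}\qquad\text{for }|y|\le y'\le|y|+d(M).
\]
Hence $\rho(t,x,y)\ge Md(M)/(4e^6)\ge1$. By \eqref{reflected}, the function $w=\bar v-M/2$ thus satisfies $\partial_tw\le Lw$ on $\{w>0\}$. Lemma~\ref{L:MP} gives $\bar v\le M/2$ on $[0,T]\times\R^2$, which contradicts the definition of $M$.
\end{proof}

\section{Comparison with the local inequality}\label{S:comparison}

\begin{proof}[Proof of Theorem~\ref{T:nonlocal}]
Since $\rho\ge0$, we have $\partial_t\bar v\le L\bar v+\bar v$, and \eqref{UB} follows from Proposition~\ref{P:upper}.

Let $M=\max(M_A,2e\|v_0\|_\infty)$, $K=1+2AM$ and $B=Me^{4+K/2}$. By Proposition~\ref{P:bound}, inequality \eqref{harnack} holds for all $t\ge1$. It implies
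\[
\frac{\bar v(t,x,y')}B\le\Big(\frac{\bar v(t,x,y)}B\Big)^{1/2}\qquad\text{for }|y-y'|\le\tfrac12 .
\]
Every point $y'$ in the integral that defines $\rho(t,x,y)$ is reached from $|y|$ in $n=\lceil2A\rceil$ steps of length at most $\frac12$. Iterating, and using $\bar v(t,x,|y|)=\bar v(t,x,y)$, we obtain
\[
\rho\le F(\bar v)\quad\text{for }t\ge1,\qquad\text{where }F(\xi)=2AB\,(\xi/B)^{1/2^{n}} .
\]
So $\partial_t\bar v\ge L\bar v+(1-F(\bar v))\bar v$ for $t\ge1$, while $\partial_t\bar v\ge L\bar v-K\bar v$ for all $t>0$. Define $\alpha$ by $F(\alpha)=\frac12$; it depends only on $A$ and $\|v_0\|_\infty$. Proposition~\ref{P:lower} now gives \eqref{LB}.
\end{proof}

\end{document}
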